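# Switching chaos off and on in the Duffing oscillator by an arbitrarily small change of the forcing shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reshaping the forcing of the Duffing oscillator can suppress or generate chaos. The known analytical criteria require weak damping, weak forcing and a finite change of shape. We prove that observable chaos can be switched off for every positive damping and every periodic forcing, by an arbitrarily small change of shape and without feedback. A periodic correction makes finitely many stable periodic orbits attract all but an exponentially small area of any bounded set of initial states. A generic limit-periodic correction regularizes almost every solution. If a saddle with a transverse homoclinic orbit can be reached from every state, the switch works both ways. One correction makes almost every solution follow the saddle most of the time, and another gives almost every solution a positive Lyapunov exponent.

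---

For more than a century, Duffing's oscillator [1] has served as the standard model of a forced nonlinear system. Its chaotic motion is useful for mixing and harmful in machinery, so one would like to select the regime at will.

Ott, Grebogi and Yorke [2] showed that tiny interventions suffice when the state is measured continually. Without measurement, chaos can be tamed by an additional periodic excitation [3–5] or by a change of waveform [6–9]. In particular, Chabreyrie and Aubry [8] switched chaos on and off at fixed peak amplitude by varying the relative weight and phase of two harmonics.

The main analytical support for these open-loop strategies is Melnikov's method, reviewed in [6]. It applies only near the integrable limit. It also aims to remove a transverse homoclinic intersection, which no sufficiently small change can do. Much weaker control signals have been found by numerical optimization [10], and Mettin [11] pointed out that open-loop stabilization of unstable periodic orbits lacked a theory. Rigorous suppression results exist for interval maps [12]. We know of no earlier theorem that covers all parameters of a forced oscillator and almost all of its initial states.

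In this paper we prove such a theorem. We leave the homoclinic tangle in place and show that almost every trajectory can be drawn out of it by one signal, fixed in advance.

The system is

$$
\ddot\theta=\alpha\theta+\beta\theta^3-\delta\dot\theta+\gamma(t)+u(t),\qquad \alpha\in\mathbb R,\quad\beta<0,\quad\delta>0, \tag{1}
$$

where $\gamma$ is any continuous $T$-periodic forcing, such as the two-harmonic forcing of [8]. Fix an arbitrarily short closed interval $J\subset(0,T)$, an integer $r\ge0$ and a tolerance $\eta>0$. A correction $u$ is *admissible* if it is smooth, vanishes outside $J+T\mathbb Z$, and satisfies $\|u\|_{C^r}<\eta$. If $J$ avoids the peaks of $|\gamma|$ and $\eta$ is small, the peak amplitude is exactly unchanged, as in [8]. Initial states $z=(\theta,v)$, with $v=\dot\theta$, are taken at $t=0$.

**Theorem 1.** *For all $\alpha,\beta,\delta,\gamma,J,r,\eta$ as above, there are integers $n,L\ge1$ and a number $\rho<1$ with the following properties.*

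*(a) Let $\Omega$ be a bounded set of initial states. For every $k\ge1$, some admissible correction of period $kLT$ produces $n$ exponentially stable solutions of that period. They attract all of $\Omega$ except a set of area at most $c_\Omega\rho^k$, where $c_\Omega$ does not depend on $k$.*

*(b) For some admissible correction, $n$ exponentially stable solutions attract an open set whose complement in the plane has zero area. The correction and these solutions coincide with $LT$-periodic functions outside a set of times of density zero.*

Regular motion is in fact the generic outcome. A function is *limit-periodic* if it is a uniform limit of continuous periodic functions. Let $\mathcal X$ be the $C^r$ closure of the smooth functions that have a period in $T\mathbb N$.

**Theorem 2.** *For a residual, hence dense, set of $u\in\mathcal X$, almost every solution of (1) converges exponentially to one of at most countably many exponentially stable limit-periodic solutions.*

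The two-way switch needs an unstable orbit to work with. Let $\Phi_t$ denote the flow of (1) from time $0$.

**Theorem 3.** *Suppose that $\gamma\not\equiv0$ on $J$. Suppose that for $u=0$ there is a $T$-periodic saddle solution $\theta_*$, with initial state $o$, that has a transverse homoclinic orbit. Assume:*

*(R) Each state can be steered to $o$ in a whole number of cycles by an admissible correction, which may depend on the state.*

*Then both of the following hold.*

*(Off) For every $\sigma>0$, Theorem 1 holds with $n=1$. Moreover, during a fraction at least $1-\sigma$ of the time, the correction is zero and the attracting solution equals $\theta_*$.*

*(On) There are an admissible correction and $\lambda>0$ such that $\liminf_{t\to\infty}t^{-1}\ln\|D\Phi_t(z)\|\ge\lambda$ for almost every $z$.*

We show below that (R) holds for every $\eta>0$ when $o$ lies in a transitive attractor with dense basin. Subharmonic saddles are covered by replacing $T$ with their period.

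As a first step, we collect the consequences of damping. Put $F=\gamma+u$ and

$$
E=\tfrac12v^2-\tfrac12\alpha\theta^2-\tfrac14\beta\theta^4+\tfrac12\delta\theta v+\tfrac14\delta^2\theta^2 .
$$

For all admissible $u$,

$$
\dot E=-\tfrac\delta2\left(v^2-\alpha\theta^2-\beta\theta^4\right)+F\left(v+\tfrac\delta2\theta\right)\le \text{const}-\tfrac\delta2E .
$$

Hence a large sublevel set $K$ of $E$ is compact and forward invariant. It absorbs each bounded set in a time independent of $u$.

A *pulse* is the restriction of an admissible correction to one cycle. A *word* is a finite sequence of pulses, applied from left to right, and $P_w$ is the resulting diffeomorphism of the plane. Each pulse has Jacobian determinant $e^{-\delta T}$, and all pulses share a Lipschitz constant on $K$. Words act componentwise on tuples $\mathbf z=(z_1,\dots,z_n)$ of distinct states.

Call a pulse $u$ *$d$-regular* at $\mathbf z$ if the map from $u$ to the $d$-jets of $P_u$ at $z_1,\dots,z_n$ is a submersion at $u$. The target is the manifold of jets of maps with constant Jacobian $e^{-\delta T}$. *Regular* means 1-regular: the $n$ end points and the $n$ Jacobian matrices can be adjusted independently. The following lemma is a version of Sontag's universal nonsingular controls [13].

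**Lemma 1.** *For any $d\ge1$ and any compact set of $n$-tuples of distinct states, the pulses that are $d$-regular on the whole set are open and dense. If $n=1$ and $\gamma\not\equiv0$ on $J$, the zero pulse is regular everywhere.*

*Proof.* Openness follows from compactness. Let $\Theta_t$ be the first component of $\Phi_t$. Variation of constants gives

$$
P_u^{-1}\circ P_{u+sh}=\mathrm{id}+s\,(-\partial_vH,\partial_\theta H)+o(s),\qquad H=\int_J h(t)e^{\delta t}\Theta_t\,dt .
$$

If $u$ is not $d$-regular at $\mathbf z$, there is therefore a functional $\Lambda$ with $\Lambda\Theta_t=0$ on $J$. It is a nonzero linear combination of partial derivatives of orders $1$ to $d+1$ at the points $z_i$.

For a polynomial $\varphi(\theta,v)$, set $\Lambda_t\varphi=\Lambda(\varphi\circ\Phi_t)$. Then $\Lambda_t$ is a nonzero combination of derivatives at distinct points, so it cannot annihilate all polynomials. It satisfies

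$$
\frac{d}{dt}\Lambda_t\varphi=\Lambda_t(\mathcal D\varphi)+F(t)\,\Lambda_t(\partial_v\varphi),\qquad \mathcal D=v\partial_\theta+(\alpha\theta+\beta\theta^3-\delta v)\partial_v. \tag{2}
$$

Allow $u$ to be merely $C^r$ for a moment. Call $F$ *rough* if, for some $k\ge0$, it is $C^k$ on an open interval $J'\subset J$ and $C^{k+1}$ on no subinterval of $J'$. If $F$ is not rough, it is $C^{r+1}$ on some subinterval. Adding there an arbitrarily small $C^r$ bump that is nowhere $C^{r+1}$ on its support makes $F$ rough. It suffices to prove $d$-regularity for rough $F$, because openness then lets us smooth the bump.

Let $\mathcal N$ be the space of polynomials annihilated by $\Lambda_t$ for all $t\in J'$. It contains $1$ and $\theta$. By (2) and induction, every function $t\mapsto\Lambda_t\varphi$ is $C^{k+1}$ on $J'$. For $\varphi\in\mathcal N$ the right side of (2) vanishes. If $\Lambda_t(\partial_v\varphi)$ were nonzero somewhere, $F$ would be $C^{k+1}$ nearby. Thus $\mathcal N$ is invariant under $\partial_v$ and $\mathcal D$, and therefore under

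$$
\begin{aligned}
[\partial_v,\mathcal D]&=\partial_\theta-\delta\partial_v,\\
[\partial_\theta,\mathcal D]&=(\alpha+3\beta\theta^2)\partial_v,\\
[\theta^2\partial_v,\mathcal D]&=\theta^2\partial_\theta-(2\theta v+\delta\theta^2)\partial_v .
\end{aligned}
$$

The last operator sends $\theta^a$ to $a\theta^{a+1}$, so $\mathcal N$ contains all powers of $\theta$. Next, $\mathcal D(\theta^{a+1}v^b)$ equals $(a+1)\theta^av^{b+1}$ plus terms of degree at most $b$ in $v$. By induction on $b$, $\mathcal N$ contains all polynomials, a contradiction.

Now take $n=d=1$ and $u=0$. Differentiating $\Lambda_t\theta=0$ twice gives $\Lambda_tv=\Lambda_t\theta^3=0$. Hence $\Lambda_t=c_1\partial_\theta^2+c_2\partial_\theta\partial_v+c_3\partial_v^2$ with $c_1(t)\theta(t)=0$. Since $\gamma\not\equiv0$ on $J$, we have $\theta\ne0$ on a subinterval, and there $\Lambda_t$ annihilates all powers of $\theta$. Differentiating $\Lambda_t\theta^2=0$ twice gives $c_2=c_3=0$, again a contradiction. ∎

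Following the theory of control sets [14], call $C$ *minimal* if it is a nonempty compact set of $n$-tuples of distinct points of $K$, is mapped into itself by every pulse, and contains no smaller set of this kind. Every nonempty compact invariant set of such tuples contains a minimal one. In a minimal set, the images of any tuple under words are dense.

Given $C$, call a word *regular* if one of its pulses is regular on all of $C$. A *loop* at $\mathbf p$ is a word that fixes $\mathbf p$. We use two facts repeatedly.

**(O)** Let $w$ be regular and $\mathbf z\in C$. Any small change of the starting points, the end points and the Jacobian matrices, with unchanged determinants, is realized by a regular word near $w$. This word can be chosen to depend smoothly on the data. For fixed $w$, the allowed size of the change is uniform on $C$.

This is the implicit function theorem combined with compactness.

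**(S)** If $\mathbf p=P_w\mathbf q$ with $w$ regular and $\mathbf q\in C$, then every tuple of $C$ is sent exactly to $\mathbf p$ by a regular word of uniformly bounded length.

Indeed, by density and compactness, finitely many words suffice to bring any tuple of $C$ close to $\mathbf q$. Then (O) applies.

Stable and unstable manifolds are central to our approach, as they are to Melnikov's. We seek to make them tangent. Let $g$ be a regular loop at $\mathbf p\in C$ and put $G=P_g$. Suppose $p_j$ is a saddle of $G$, with multipliers $0<\mu<1<\nu$ and eigenlines $E^s,E^u$. A *tangency loop* is a regular loop $h$ at $\mathbf p$ with $DP_h(p_j)E^u=E^s$. For such a loop,

$$
\operatorname{tr}DP_{g^Nh}(p_j)=O(\mu^N),\qquad \det DP_{g^Nh}(p_j)\to0. \tag{3}
$$

So $p_j$ is a sink of $g^Nh$ for large $N$. This is the classical mechanism by which tangencies create sinks [15]. The next lemma shows that tangency loops are hard to avoid. It adapts the alternative between tangency and domination known for surface maps [16,17] and matrix products [18].

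Write $\mathbf p[z]$ for $\mathbf p$ with $p_j$ replaced by $z$.

**Lemma 2.** *If there is no tangency loop, each branch $W$ of the unstable manifold of $p_j$ has finite length. Moreover, $W$ contains a point $z$ such that $\|DG^N(z)\|\to0$ and some word takes $\mathbf p$ to $\mathbf p[z]$.*

*Proof.* For lines $\ell,\ell'$, write $(z,\ell)\rightsquigarrow(z',\ell')$ if $\mathbf p[z]\in C$ and a regular word takes $\mathbf p[z]$ to $\mathbf p[z']$, with derivative at $z$ taking $\ell$ to $\ell'$. This relation is transitive. By (O), it survives small changes of both sides, provided the left tuple stays in $C$. Put $e^u=(p_j,E^u)$ and $e^s=(p_j,E^s)$. The hypothesis says that $e^u\rightsquigarrow e^s$ fails.

Let $\mathcal T$ be the closure of $\{(z,T_zW):z\in W\}$. The loop $g$ gives $e^u\rightsquigarrow e^u$, so $e^u$ leads to every nearby pair. Applying powers of $g$, it leads to every $(z,T_zW)$. In particular, $\mathbf p[q]\in C$ for all $q\in\overline W$, and $\mathcal T$ is compact and invariant under $G^{\pm1}$. Each element of $\mathcal T$ is the image under $g$ of a limit of pairs $(z,T_zW)$, so (O) gives

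$$
e^u\rightsquigarrow e\quad\text{for all }e\in\mathcal T. \tag{4}
$$

By (S) and (O), for each $q\in\overline W$ the set $Q(q)=\{\ell:(q,\ell)\rightsquigarrow e^s\}$ is nonempty and open.

*Step 1.* We claim that there is $c>0$ such that

$$
|DG^N(z)\tau|\ge c\,\|DG^N(z)\| \tag{5}
$$

for all $N\ge0$ and all unit vectors $\tau$ with $(z,\mathbb R\tau)\in\mathcal T$.

Otherwise there are such pairs $(z_k,\tau_k)\to(z,\tau)$ and matrices $D_k=DG^{N_k}(z_k)$ with $G^{N_k}z_k\to q$, $D_k/\|D_k\|\to D$ and $D\tau=0$. The limit $D$ has rank one. Choose $\ell\in Q(q)$ different from its image. Writing inverses as adjugates shows that $D_k^{-1}\ell\to\ker D=\mathbb R\tau$. For large $k$, (4) and (O) then give

$$
e^u\rightsquigarrow(z_k,D_k^{-1}\ell)\rightsquigarrow(G^{N_k}z_k,\ell)\rightsquigarrow e^s,
$$

a contradiction.

*Step 2.* We claim that $\mathcal T$ contains only one line over each $q\in\overline W$.

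Suppose it contains two, at angle $\psi\in(0,\pi/2]$. Let $A_N$ be $DG^N(G^{-N}q)$ rescaled to determinant one. Let $\tau_1,\tau_2$ be unit vectors along the preimages of the two lines. By (5),

$$
1\ge|\tau_1\wedge\tau_2|=|A_N\tau_1|\,|A_N\tau_2|\sin\psi\ge c^2\|A_N\|^2\sin\psi .
$$

Thus $\|A_N\|\le c'$ for all $N$.

By (O), there is $s_0>0$ such that each application of $g$ can be modified to rotate the outgoing tangent vectors by any angle in $[0,s_0]$, without moving the points. Start from an element of $\mathcal T$ over $G^{-N}q$ and raise these $N$ angles from $0$ to $s_0$ one at a time, in chronological order. A matrix of determinant one and norm at most $c'$ acts on directions with derivative at least $c'^{-2}$. So the final line turns continuously through at least $Ns_0/c'^2$. For large $N$ it meets $Q(q)$, and (4) gives $e^u\rightsquigarrow e^s$, a contradiction.

*Step 3.* By Step 2 and compactness, $\mathcal T$ is a continuous line field on $\overline W$. The union of the bounded components of $\mathbb R^2\setminus\overline W$ is bounded, open and mapped onto itself by $G$. It is empty because $G$ contracts area.

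By Borsuk's theorem [19], every continuous circle-valued function on a compact plane set with connected complement lifts to a continuous real function. Lift the angle of the line field and extend it to the plane by Tietze's theorem. This yields a continuous unit vector field on $\mathbb R^2$ tangent to $W$.

If $W$ had infinite length, it would be a bounded injective half-orbit of this field or of its negative. The Poincaré–Bendixson theorem, valid for injective orbits of continuous fields [20], would give a closed orbit and a zero of the field inside it. This is impossible, so $W$ has finite length.

Finally, $\sum_N\int|DG^N\tau|\,ds<\infty$, where the integral is over a fundamental arc of $W$. Hence $|DG^N(z)\tau|\to0$ for some $z\in W$. Now apply (5) and (4). ∎

One signal can therefore stabilize all the components of a tuple at once.

**Lemma 3.** *Every minimal set $C$ contains a tuple $\mathbf p$ with a regular loop for which all the $p_i$ are sinks.*

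*Proof.* Let $\mathbf p$ be the image of a tuple of $C$ under a regular word. Regular loops at $\mathbf p$ exist by (S). Choose one, $g$, for which the set $I$ of indices with spectral radius below one is as large as possible. Suppose $j\notin I$.

Let $\Delta\in(0,1)$ be the Jacobian of $G=P_g$. The condition for a sink is $|\operatorname{tr}|<1+\Delta$. If equality held at $p_j$, (O) would let us enlarge $I$. So $p_j$ is a saddle, and after replacing $g$ by $g^2$ its multipliers are positive.

If a tangency loop $h$ exists, then for large $N$ the loop $g^Nh$ has a sink at $p_j$ by (3). It also has sinks at the $p_i$ with $i\in I$, since $\|DG^N(p_i)\|\to0$.

Otherwise take $z$ from Lemma 2. Go from $\mathbf p$ to $\mathbf p[z]$ by a fixed word, apply $g^N$, and return to $\mathbf p$ by a regular word of bounded length, using (S). As $N\to\infty$, the derivative of this loop tends to zero at every $p_i$ with $i\in I\cup\{j\}$.

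Both cases contradict the choice of $g$. ∎

The basins of these sinks may be minute. To pass from local to global control, we follow a whole cloud of initial states. The argument is modeled on the finite clustering of random flows [21].

Call $z,z'\in K$ *mergeable* if $\inf_w|P_wz-P_wz'|=0$. The orbit closure of any $z\in K$ contains a minimal set of single points. By Lemma 3, some word takes $z$, and hence a neighborhood of $z$, into the basin of a sink of a loop. Any two points of $K$ in that neighborhood are mergeable. By compactness, pairwise nonmergeable subsets of $K$ have bounded size.

From now on, $n$ is the largest such size. The orbit closure of a pairwise nonmergeable $n$-tuple consists of tuples of distinct points, so it contains a minimal set $C$. The components of every tuple of $C$ are pairwise nonmergeable.

**Lemma 4.** *Let $\mathbf p\in C$ have a regular loop $g$ for which all the $p_i$ are sinks. There are disjoint open discs $B_i$ centered at $p_i$, with union $B$, and loops $b_0,\dots,b_M$ at $\mathbf p$ of a common length $L$, with $b_0$ a power of $g$, such that:*

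*(i) $\|DP_{b_a}\|\le\frac12$ on $B$ for every $a$, so each $B_i$ is mapped into itself;*

*(ii) every $z\in K$ is sent into $B$ by at least one of $b_1,\dots,b_M$.*

*Proof.* Replace $g$ by a power and choose the discs so that $\|DP_g\|\le\frac12$ on $B$. By the maximality of $n$, each $z\in K$ is mergeable with some $p_i$. Bring these two points very close together, then return the tuple to $\mathbf p$ by (S). The return has bounded length and hence a bounded Lipschitz constant. We obtain a loop that sends $z$ into $B$.

By compactness, finitely many such loops $h_1,\dots,h_M$ serve all of $K$. Put $b_a=g^Nh_a$ and $b_0=g$. Property (i) holds for large $N$, and (ii) holds because $P_g^N(K)\subset K$. Taking powers equalizes the lengths and preserves both properties. ∎

*Proof of Theorem 1.* Use Lemmas 3 and 4, and repeat a block if necessary so that $M\ge2$. For any infinite sequence of the blocks $b_a$, the solutions starting at $p_1,\dots,p_n$ are exponentially stable by (i). They attract every state that lies in $B$ at the end of some block. Call such a state *captured*. The captured states form an open set.

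For (a), draw $k$ blocks independently and uniformly from $b_1,\dots,b_M$. A disc containing $\Omega$ is carried into $K$ by any $k_0$ blocks, for some $k_0$. By (ii), each of its points remains uncaptured with probability at most $\rho^{k-k_0}$, where $\rho=1-1/M$. By Fubini's theorem, some choice of blocks leaves uncaptured an area at most $c_\Omega\rho^k$. Repeat this choice periodically.

For (b), put independent random blocks at the positions $1,4,9,\dots$, and $b_0$ everywhere else. Each state is captured with probability one. By Fubini's theorem, almost every such sequence captures almost every state. Outside the square positions, the correction and the $n$ solutions agree with those of the periodic sequence $b_0b_0\cdots$. ∎

*Proof of Theorem 2.* Consider the $u\in\mathcal X$ for which exponentially stable limit-periodic solutions attract the disc $|z|\le k$, apart from area less than $1/k$. Let $\mathcal O_k$ be the interior of this set. By Baire's theorem, it suffices to show that each $\mathcal O_k$ is dense.

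Let $u_0$ be smooth with a period in $T\mathbb N$. Apply the proof of Theorem 1(a) to the forcing $\gamma+u_0$. It gives $u_1$ arbitrarily near $u_0$, of period $T_1\in T\mathbb N$. The period map fixes the $p_i$ and satisfies (i). It sends into $B$ a compact subset of the disc that omits area less than $1/k$.

For $u$ near $u_1$, this last property persists. Moreover, each map from time $lT_1$ to time $(l+1)T_1$ sends $\overline B_i$ into itself with Lipschitz constant $2/3$. The contraction principle gives a unique solution on the whole time axis that lies in $\overline B_i$ at all times $lT_1$. It attracts $B_i$ exponentially and depends continuously on $u$ in the supremum norm. By uniqueness, it is periodic whenever $u$ has a period in $T\mathbb N$. It is therefore limit-periodic for all $u\in\mathcal X$ near $u_1$, and $u_1\in\mathcal O_k$.

Distinct limit-periodic solutions cannot be asymptotic to each other. The basins of the stable ones are thus disjoint open sets, so there are at most countably many. ∎

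We turn to the two-way switch. By the last part of Lemma 1, pulses near zero realize all sufficiently small jumps of a single orbit, uniformly in $K$. Suppose $o$ lies in a transitive attractor with dense basin. Any state can then jump into the basin, approach the attractor, jump onto an orbit that passes near $o$, and jump to $o$. So (R) holds for every $\eta$, as announced.

*Proof of Theorem 3 (Off).* We first show that $n=1$. Take $\mathbf p$ as in the proof of Theorem 1, and let $V=\{P_wo\}$ be the set of states reachable from $o$. It is connected, because the words of each length form a convex set containing the zero word, which fixes $o$. It contains every $p_i$: take $p_i$ to $o$ by (R), then return the whole tuple to $\mathbf p$ by (S).

By (O), $\mathbf p$ is an interior point of $C$. For any $z\in V$, some word takes $p_1$ through $o$ to $z$. Hence $C$ contains a product of nonempty open sets $U_1\times\dots\times U_n$ with $z\in U_1$.

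Apply the correction of Theorem 1(b). The components of a tuple of $C$ stay apart, so no two converge to the same solution. Fixing captured points in $U_2,\dots,U_n$, we see that all captured points of $U_1$ converge to the one remaining solution. Captured points are dense, so this defines a locally constant label on $V$. The label equals $i$ at $p_i$, and connectedness gives $n=1$.

By (R), $o\in C$. The word $g$ made of two zero pulses is a regular loop at $o$ with positive multipliers. By the inclination lemma, the unstable branch containing a transverse homoclinic point has infinite length. Lemma 2 therefore provides a tangency loop $h$.

For large $N$, the loop $g^Nh$ has a sink at $o$ by (3). More than a fraction $1-\sigma/2$ of its cycles are zero pulses applied at $o$. Use this loop in Lemma 4, and append the same high power of $b_0$ to every block. In each block the fraction is then at least $1-\sigma$. The proof of Theorem 1 applies unchanged. ∎

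It remains to produce sensitivity to initial conditions. We use the rescaling of a quadratic tangency to the quadratic family [22]. We also use the idea of Blumenthal, Xue and Young [23] that randomness turns strong expansion on most of phase space into a positive exponent.

*Proof of Theorem 3 (On).* Keep $g$, $h$ and the blocks just constructed. Taking a power of $g$ and using (O), we arrange that $\nu\ge8$ and that $\ln\nu/\ln\mu$ is irrational, with the same fixed point and eigenlines. The multipliers are then nonresonant. Sternberg's theorem [24] gives smooth coordinates at $o$ in which $G(x,y)=(\nu x,\mu y)$.

Append to $h$ a 2-regular pulse near zero, and restore the tangency by applying (O) to $h$. Varying the appended pulse then makes the tangency quadratic without changing the 1-jet. After rescaling the axes,

$$
P_h(x,y)=\big(x^2+cy+O(|x|^3+|xy|+y^2),\ x+O(x^2+|y|)\big).
$$

By (O), there is a smooth family of words $g_{a,s}$, with $g_{0,0}=g$, whose maps are $G\circ\Psi_{a,s}$ with

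$$
\Psi_{a,s}(0)=(a,0),\qquad D\Psi_{a,s}(0)=\begin{pmatrix}1&s\\0&1\end{pmatrix}+O(a).
$$

The term $O(a)$ accounts for the area density in the chart. Since $\Psi_{0,0}=\mathrm{id}$, the second derivatives of $\Psi_{a,s}$ are $O(|a|+|s|)$.

Set $x=\nu^{-2N}X$, $y=\nu^{-N}Y$, $a=\nu^{-2N}A$ and $s=\nu^{-N}S$. Substitution shows that

$$
\begin{aligned}
g_{a,s}\,g^{N-1}h&:\ (X,Y)\mapsto(Z^2,Z),\qquad Z=X+SY+A,\\
g^{N-1}h&:\ (X,Y)\mapsto(X^2/\nu^2,\,X/\nu),
\end{aligned}
\tag{6}
$$

up to $C^1$ errors $O(\varepsilon_N)$ on bounded sets. Here $\varepsilon_N=\nu^{-N}+(\nu\mu)^N$ is exponentially small.

A *stretching block* consists of three parts:

1. the first word of (6), with $(A,S)$ uniformly distributed in $[-\frac12,\frac12]^2$;
2. $k-1$ copies of that word with $(A,S)=(-2,0)$;
3. the second word of (6).

Let $f(Z)=Z^2-2$ and $U=[-1,1]^2$. On $U$ we have $|Z|\le2$, and $f$ preserves $[-2,2]$. Up to a $C^1$ error $O_k(\varepsilon_N)$, the block acts on $U$ as

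$$
(X,Y)\mapsto(\widehat Y^2,\widehat Y),\qquad \widehat Y=\frac{f^k(Z)+2}{\nu}\in[0,\tfrac12].
$$

So it maps $U$ into itself for large $N$.

Write $Z=2\cos\psi$ with $\psi\in[0,\pi]$. Then $|(f^k)'(Z)|\ge2^k|\sin2^k\psi|$. Hence the limiting map stretches a unit vector $\xi$ by at least $2^k\nu^{-1}e^{-\zeta}$, where

$$
\zeta=\big|\ln|\sin 2^k\psi|\big|+\big|\ln|\xi_1+S\xi_2|\big| .
$$

The density of $\psi$ is at most $2$. The bounded variable $\xi_1+S\xi_2$ stays away from zero if $|\xi_2|\le\frac12$, and has density at most $2$ otherwise. Thus $\mathbb E\zeta^2\le c_0^2$, with $c_0$ independent of $k$, of $\xi$ and of the point of $U$.

Let $R$ be the true stretching factor. We have $R\ge2^{k-1}\nu^{-1}e^{-\zeta}$ unless $\zeta\ge\ln(1/\varepsilon_N)-O_k(1)$. By Chebyshev's inequality, this exception has probability $O_k(N^{-2})$. In all cases $\ln R\ge-O_k(N)$, because the block has $O_k(N)$ cycles and the rescaling distorts ratios of lengths by at most $\nu^N$. Therefore

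$$
\mathbb E\ln R\ge (k-1)\ln2-\ln\nu-c_0-O_k(1/N)\ge1, \tag{7}
$$

once $k$ and then $N$ are fixed large enough. This bound is uniform over points of $U$ and directions $\xi$.

For large $N$, $U$ is a neighborhood of $o$ inside $B$. Follow each of $b_1,\dots,b_M$ by a power of $b_0$ that takes $B$ into $U$. Put independent random choices of these extended blocks at the positions $1,4,9,\dots$, and independent stretching blocks elsewhere.

Each initial state almost surely lies in $U$ at the ends of all sufficiently late blocks. From then on, the increments of the logarithmic length of a tangent vector are bounded. By (7), their conditional means are at least $1$ outside the square positions. The strong law for bounded martingale differences gives a lower growth rate of at least $1$ per block, almost surely.

The blocks have bounded duration, so the growth rate per unit time is at least some $\lambda>0$. By Fubini's theorem, almost every realization is a single admissible correction that works for almost every initial state. ∎

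We have shown that observable chaos in the Duffing oscillator can always be removed by an arbitrarily small change in the shape of the forcing. Under the hypotheses of Theorem 3, an equally small change can instead make almost every trajectory chaotic. Neither operation requires feedback, weak damping or a higher peak amplitude. For small $\eta$, "almost every" in Theorem 1 cannot in general be improved to "every", since saddles and horseshoes survive small corrections.

The price is a long period, and the signal must be designed from the model. Our proof gives no explicit bound on $L$ in terms of $\eta$ and no explicit tolerance to noise. It also leaves open whether an exactly periodic correction can always capture almost every state. The cubic nonlinearity entered only through the absorbing set and Lemma 1, so the method applies to any planar oscillator with constant damping for which these two ingredients hold.

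---

[1] G. Duffing, *Erzwungene Schwingungen bei veränderlicher Eigenfrequenz und ihre technische Bedeutung* (Vieweg, 1918).

[2] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[3] R. Lima and M. Pettini, Phys. Rev. A **41**, 726 (1990).

[4] Y. Braiman and I. Goldhirsch, Phys. Rev. Lett. **66**, 2545 (1991).

[5] Z. Qu, G. Hu, G. Yang and G. Qin, Phys. Rev. Lett. **74**, 1736 (1995).

[6] R. Chacón, arXiv:nlin/0411052.

[7] S. Lenci and G. Rega, Nonlinear Dyn. **33**, 71 (2003).

[8] R. Chabreyrie and N. Aubry, arXiv:1108.4118.

[9] P. J. Martínez, S. Euzzor, J. A. C. Gallas, R. Meucci and R. Chacón, arXiv:1707.06947.

[10] R. Mettin and T. Kurz, arXiv:chao-dyn/9505004.

[11] R. Mettin, arXiv:chao-dyn/9610015.

[12] A. Yu. Loskutov and A. I. Shishmarev, Chaos **4**, 391 (1994).

[13] E. D. Sontag, Systems Control Lett. **19**, 221 (1992).

[14] F. Colonius and W. Kliemann, *The Dynamics of Control* (Birkhäuser, 2000).

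[15] S. Newhouse, Topology **13**, 9 (1974).

[16] E. R. Pujals and M. Sambarino, Ann. of Math. **151**, 961 (2000).

[17] S. Crovisier and E. Pujals, arXiv:2601.08208.

[18] A. Avila, J. Bochi and J.-C. Yoccoz, Comment. Math. Helv. **85**, 813 (2010).

[19] W. Hurewicz and H. Wallman, *Dimension Theory* (Princeton, 1941), Chap. VI.

[20] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Chap. VII, Secs. 3–4.

[21] Y. Le Jan, Ann. Inst. H. Poincaré Probab. Statist. **23**, 111 (1987).

[22] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge, 1993), Chap. 3.

[23] A. Blumenthal, J. Xue and L.-S. Young, Ann. of Math. **185**, 285 (2017).

[24] S. Sternberg, Amer. J. Math. **80**, 623 (1958).
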